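\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}
\title{\sc The Mod $p$ Singer Conjecture Fails\\ in Every Dimension at Least Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed aspherical $n$--manifolds with residually finite fundamental group are constructed whose mod $p$ homology grows linearly in degrees as low as $n/4$. In particular, growth in degree $3$ occurs in dimensions $8$, $10$ and $12$. These are the dimensions above six in which Avramidi, Okun and Schreve left the mod $p$ Singer conjecture open. The same manifolds have exponential torsion growth, contrary to a conjecture of L\"uck. The main tool is a thickening theorem in codimension three: for $n\geq 6$, a finite aspherical complex of dimension at most $n-3$ is homotopy equivalent to a compact $n$--manifold if its cohomological dimension over $\Z[1/p]$ is at most $n/2$ for some prime $p>n$.
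\end{abstract}

{\small\noindent Mathematics Subject Classification: Primary 57M07; Secondary 20F65, 55P60, 57P10.

\noindent Keywords and Phrases: aspherical manifold, homology growth, Singer conjecture, thickening, free Lie ring.}

\section{Introduction}
We consider the question of which degrees can carry a linear amount of homology in the finite covers of a closed aspherical $n$--manifold $M$. A \emph{residual tower} for $M$ is a sequence of covers $M_i\to M$ corresponding to nested finite index normal subgroups of $\pi_1M$ with trivial intersection. We write $d_i$ for the degree of $M_i\to M$.

By L\"uck's approximation theorem \cite{L1}, the ratios $b_k(M_i;\Q)/d_i$ converge to the $k$th $L^2$--Betti number of $M$. The Singer conjecture predicts that this number is zero for $k\neq n/2$. The \emph{$\F_p$--Singer conjecture} is the corresponding prediction for a prime $p$:
$$
\lim_{i\to\infty} b_k(M_i;\F_p)/d_i=0\qquad\text{for }k\neq n/2.
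$$

Avramidi, Okun and Schreve \cite{AOS1} disproved the $\F_p$--Singer conjecture for odd $p$ in all odd dimensions $n\geq 7$ and all even dimensions $n\geq 14$. They later found $7$--dimensional counterexamples with hyperbolic fundamental group \cite{AOS2}. The basic examples are $7$--manifolds with growth in degrees $3$ and $4$, and the other dimensions are reached by taking products of these with each other and with surfaces. An even-dimensional product needs two $7$--dimensional factors, so dimensions $8$, $10$ and $12$ are missed. The degrees reached in this way are all at least $3n/7$.

In this paper we settle the three missing dimensions and lower the degree to $n/4$.

\subsection*{Growth below the middle dimension}
The following theorem is proved in Section~\ref{sec:main-proof}.

\begin{thm}\label{thm:main}
Let $3\leq k<n/2$. Assume that $4k\geq n$ if $n$ is even, and that $4k\geq n+3$ if $n$ is odd. Then for every prime $p>n$ there is a closed orientable aspherical $n$--manifold $M$ with residually finite fundamental group such that every residual tower satisfies
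$$
\liminf_{i\to\infty}\, b_k(M_i;\F_p)/d_i>0.
$$
\end{thm}

The degree $k=3$ is allowed for $n=7,8,9,10,12$. The degree $k=\lceil n/2\rceil-1$ is allowed for every $n\geq 7$, which gives:

\begin{cor}\label{cor:all}
For every $n\geq 7$ and every prime $p>n$, the $\F_p$--Singer conjecture fails in dimension $n$. $\hfill\square$
\end{cor}

\subsection*{Torsion growth}
L\"uck \cite[Conj.1.12]{L2} conjectured that $\log|\Tors H_k(M_i;\Z)|/d_i$ tends to zero unless $n=2k+1$. In particular there should be no torsion growth when $n$ is even. The examples of \cite{AOS1} showed that this conjecture is incompatible with the Singer conjecture. Our manifolds contradict it in every even dimension $n\geq 8$.

\begin{thm}\label{thm:torsion}
Suppose in Theorem~\ref{thm:main} that $k\leq n/2-1$. Then $M$ can be chosen so that every residual tower also satisfies
$$
\liminf_{i\to\infty}\, \log|\Tors H_k(M_i;\Z)|/d_i>0,
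$$
while $b_k(M_i;\F)/d_i\to 0$ for every field $\F$ of characteristic different from $p$.
\end{thm}

\subsection{Thickenings in codimension three}
We follow the strategy of \cite{AOS1,AOS2}. One starts with a finite aspherical complex $K$ having mod $p$ homology growth in its top degree $j$. One then thickens $K$ to a compact $n$--manifold with $n<2j$, and closes this manifold up by Davis' reflection trick. Poincar\'e duality gives growth in degree $k=n-j$.

The difficult step is the thickening. General position works for $n\geq 2j$. The $7$--dimensional examples have $n=2j-1$, where the van Kampen obstruction is all that has to be dealt with. An $8$--dimensional example needs $j\geq 5$. Its $5$--handles are attached along $4$--spheres in a $7$--manifold, which is outside the metastable range, so double points no longer control the problem. The next result is proved in Section~\ref{sec:thickening-proof}.

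\begin{thm}\label{thm:thickening}
Let $n\geq 6$, let $p>n$ be prime, and let $K$ be a finite connected aspherical complex with fundamental group $\pi$. Suppose that
$$
\dim K\leq n-3\qquad\text{and}\qquad \cd_{\Z[1/p]}\pi\leq n/2.
$$
Then $K$ is homotopy equivalent to a compact, smooth, stably parallelizable $n$--manifold $N$ with connected nonempty boundary and $\pi_1\partial N\cong\pi_1N$.
\end{thm}

\subsection{Higher-order obstructions}
Here is an informal account of the proof. After inverting $p$, the complex $K$ looks $\lfloor n/2\rfloor$--dimensional, and so it has a thickening $N_0$. The boundary of $N_0$ has the homology required of a boundary for $K$, except for $p$--torsion. If one tries to correct the torsion cell by cell, one meets a sequence of obstructions with values in Lie brackets of lengths $2,3,4,\dots$. They play the role of higher-order intersections among the handles.

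We never compute these obstructions. When all generators are divided by $p^s$, a bracket of length $q$ is divided by $p^{sq}$. So for large $s$ every term of length at least two becomes highly divisible in the new generators. This rescaling can be carried out in a nilpotent quotient of the loop group of $\partial N_0$, by adjoining $p^s$th roots. The construction is canonical, and therefore $\pi$--equivariant. It is valid for brackets of length less than $p$, and longer brackets do not affect homology in dimensions up to $n$. The outcome is a Poincar\'e boundary for $K$, and surgery finishes the proof.

Simplicial groups and the exponential correspondence are used here as in the rational and tame homotopy theories of Quillen \cite{Q2} and Dwyer \cite{Dw}. Solving a codimension three problem first for Poincar\'e complexes is the method of Browder, Casson, Haefliger, Sullivan and Wall \cite[Ch.11]{W2}; see Klein \cite{Kl} for a fiberwise approach in the metastable range.

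\subsection{The remaining cases}
Our results do not decide dimensions $5$ and $6$, and they give no counterexample to the rational Singer conjecture. Growth in degree $2$ would call for a thickening in codimension two, where the connectivity argument in Section~\ref{sec:thickening-proof} breaks down.

The restriction $k\geq n/4$ has a different origin. It reflects the ratio $2/3$ between $\cd_{\Z[1/p]}$ and $\cd_\Z$ for the groups of Section~\ref{sec:groups}, and Theorem~\ref{thm:thickening} itself imposes no such restriction. This suggests:

\begin{conj}
For every $n\geq 7$, the conclusion of Theorem~\ref{thm:main} holds with $k=3$ for all sufficiently large primes $p$.
\end{conj}

\section{Simplicial groups and Lie powers}\label{sec:simplicial}
Throughout, $p$ is a prime and $R=\Z[1/p]$. For an abelian group $V$ we write $V_R$, $V_{(p)}$ and $V_\Q$ for its localizations. Simplicial abelian groups are identified with their normalized chain complexes. A map is \emph{$m$--connected} if its relative homotopy groups vanish in degrees $\leq m$; for chain complexes these are the homology groups of the mapping cone.

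In this section $K$ is a finite connected aspherical complex and $\pi=\pi_1K$.

\subsection{Relative chains}
By a \emph{space over $K$} we mean a connected CW complex $X$ with a map $X\to K$ inducing an isomorphism on $\pi_1$. Using the mapping cylinder, we regard $(K,X)$ as a pair. Consider the following objects of the derived category of $\Z\pi$--modules:
$$
D(X):=C_*(\wt K,\wt X),\qquad E:=\operatorname{Hom}_{\Z\pi}(C_{n-*}(\wt K),\Z\pi).
$$
Left and right modules are identified by $g\mapsto g^{-1}$. The complex $E$ is finite and free, and it lies in degrees from $n-\dim K$ to $n$. Morphisms in the derived category are denoted by $[\,\cdot\,,\cdot\,]$.

\begin{lem}\label{lem:cap}
The cap product $\xi\mapsto\cap\xi$ is a natural isomorphism $H_n(K,X;\Z)\to[E,D(X)]$. If $X$ is finite and $\cap\xi$ is an equivalence, then $(K,X)$ is an $n$--dimensional Poincar\'e pair with fundamental class $\xi$.
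\end{lem}

\emph{Proof:}
Since $C_*(\wt K)$ is finite and free, $[E,D(X)]=H_n(C_*(\wt K)\otimes_{\Z\pi}D(X))$. Under this identification the cap product is induced by the diagonal. The diagonal is a right inverse to the map given by the augmentation $C_*(\wt K)\to\Z$, and that map is an equivalence because $\wt K$ is contractible. This proves the first statement.

For finite $X$, the cap product $C^{n-*}(K,X;\Z\pi)\to C_*(K;\Z\pi)$ is dual to $\cap\xi$, up to sign and homotopy. So it is an equivalence if $\cap\xi$ is. Duality for $X$ follows from the five lemma, since $\pi_1X=\pi$.
$\hfill\square$

\subsection{Loop groups}\label{sec:loop}
A simplicial group is \emph{free} if it has bases in all degrees which are closed under the degeneracy maps. Every space $X$ over $K$ is equivalent to the classifying space $BG$ of a free simplicial group $G$ with $\pi_0G=\pi$ \cite{Ka}. Let $H=\ker(G\to\pi)$ be the identity component, so that $BH\simeq\wt X$.

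The simplicial group $H$ is again free. Indeed, the nondegenerate generators of $G$ of positive degree can be multiplied by degeneracies of elements of $G_0$ so as to lie in $H$. One then applies the Reidemeister--Schreier method with a transversal chosen in $G_0$.

Conjugation makes $H_\ab$ a simplicial $\Z\pi$--module, and there is an equivalence
\begin{equation}\label{eq:D}
D(BG)\simeq H_\ab[2],
\end{equation}
natural for maps over $\pi$. To see this, note that $C_*(BG;\Z\pi)$ is computed by the two-term complexes $\Z\pi\otimes_{\Z G_m}I(G_m)\to\Z\pi$, where $I$ is the augmentation ideal. These have kernel $(H_m)_\ab$ and cokernel $\Z$.

Let $\gamma_q$ denote the $q$th term of the lower central series, and let $\sL_q(V)$ be the length $q$ part of the free Lie ring $\sL(V)$ on a free abelian group $V$. We will use the following facts.
\begin{itemize}
\item For a free group $H$, there is a natural isomorphism $\gamma_qH/\gamma_{q+1}H\cong\sL_q(H_\ab)$. After $q$ is inverted, $\sL_q(V)$ is a natural retract of $V^{\otimes q}$ \cite[Ch.5]{MKS}.
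\item (Curtis \cite{Cu}.) Given $m$, for all sufficiently large $\nu$ the simplicial group $\gamma_\nu H$ is $m$--connected for every connected free simplicial group $H$.
\end{itemize}

\subsection{Connectivity of Lie powers}
Estimates of the following kind are classical. We include a proof of the version we need.

\begin{lem}\label{lem:lie}
Let $V$ and $V'$ be connected simplicial abelian groups which are free abelian in each degree.
\begin{enumerate}
\item[(a)] $\pi_i\sL_q(V)_{(p)}=0$ for $i<\min(q,p-1)$.
\item[(b)] If $2\leq q<p$ and $V\to V'$ is $i$--connected after localization at $p$, then $\sL_q(V)\to\sL_q(V')$ is $(i+1)$--connected after localization at $p$.
\end{enumerate}
\end{lem}

\emph{Proof:}
Part (b) holds for $q$th tensor powers by the K\"unneth theorem, and so it holds for their retracts.

For (a), note first that $V$ is homotopy equivalent to a degreewise free simplicial abelian group which is zero in degree $0$. Hence a functor which vanishes on the zero group takes $V$ to a connected object.

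We use induction on $q$, the case $q=1$ being clear. The enveloping algebra of $\sL(V)$ is the tensor algebra on $V$. So the Chevalley--Eilenberg complex of $\sL(V)$ is exact in each length $q\geq 2$, and we have a natural resolution
$$
0\to C_q\to\cdots\to C_3\to C_2\to\sL_q(V)\to 0,
$$
where $C_b$ is the length $q$ part of $\Lambda^b\sL(V)$. It suffices to show that $(\pi_iC_b)_{(p)}=0$ whenever $i+b-2<\min(q,p-1)$.

For $b\geq p$ this only involves $i=0$, and $C_b$ is connected. For $b<p$, the localization of $C_b$ is a retract of a sum of terms
$$
(\sL_{a_1}(V)\otimes\cdots\otimes\sL_{a_b}(V))_{(p)},\qquad a_1+\cdots+a_b=q.
$$
By induction such a term has no homotopy below degree $\sum_l\min(a_l,p-1)$, and this sum is at least $\min(q,p-1)$.
$\hfill\square$

\subsection{Realizing a chain map by a submodule}

\begin{lem}\label{lem:sub}
Let $X$ be a finite space over $K$, where $\dim K\leq n-3$. Suppose that $v:E\to D(X)$ becomes an equivalence after tensoring with $R$. Then the free simplicial group $G$ modelling $X$ can be chosen so that $A:=H_\ab$ has a simplicial $\Z\pi$--submodule $B$ with these properties:
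\begin{enumerate}
\item[(a)] $p^tA\subset B$ for some $t\geq 1$.
\item[(b)] There is an equivalence $E\simeq B[2]$ which identifies $v$ with the inclusion $B[2]\subset A[2]$.
\end{enumerate}
In particular $B$ is connected.
\end{lem}

\emph{Proof:}
Start with any free model $G$. Let $P$ be a finite free complex representing the cone of $E[-2]\to A$. Since $A$ is connected and $E[-2]$ lies in degrees $\geq 1$, we have $H_i(P)=0$ for $i\leq 0$.

We first replace $P$ by a complex of bounded exponent. The complex $P_R$ is contractible. Clearing denominators gives a $\Z\pi$--linear $h$ on $P$ with $dh+hd=p^a$ for some $a\geq 1$. Also $P$ is equivalent to $Z:=(P_R/P)[-1]$. This is a bounded complex of $p$--divisible modules, and it inherits such a homotopy $h$. In the finite range of degrees involved, choose integers $m_i\geq a$ with $m_{i+1}=m_i+a$, and set
$$
T_i:=\{x\in Z_i\mid p^{m_i}x=0\ \text{ and }\ p^{m_{i-1}}dx=0\}.
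$$
We claim that the subcomplex $T$ has the same homology as $Z$. Given a cycle $z\in Z_i$, choose $w$ with $p^aw=hz$. Then $z-dw$ is killed by $p^a$, so it lies in $T_i$. Next suppose that $y\in T_i$ and $y=dx$ with $x\in Z_{i+1}$. Then $p^{m_i}x$ is a cycle. Choose $w$ with $p^{m_{i+1}}w=h(p^{m_i}x)$. Then $x-dw$ lies in $T_{i+1}$ and has boundary $y$. This proves the claim.

Thus $P$ is equivalent to a bounded complex of modules over $(\Z/p^t)\pi$, for some $t$. Let $J$ be an injective resolution of that complex over $(\Z/p^t)\pi$. Since $A$ is degreewise free over $\Z$, its derived reduction mod $p^t$ is $A/p^tA$. So the morphism $A\to P$ is represented by a chain map $A\to J$. This map lands in the truncation $J':=\tau_{\geq 0}J$, which is still equivalent to $P$.

We now make $A\to J'$ surjective. For each $i\geq 1$ and each $y\in J'_i$, wedge an $(i+1)$--disk onto $X$. This adds to $G$ a contractible free factor with nondegenerate generators $x$ and $d_0x$, of degrees $i$ and $i-1$, and with all other faces trivial. It adds to $A$ the contractible summand $\Z\pi\cdot x\to\Z\pi\cdot d_0x$. Extend the chain map by $x\mapsto y$. The result is onto in positive degrees. It is also onto in degree $0$, because $H_0(J')=0$. Its kernel $B$ satisfies (a) and (b).
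$\hfill\square$

\subsection{Adjoining roots}
A torsion-free nilpotent group embeds in its Malcev completion. The completion is a nilpotent Lie algebra over $\Q$, with the group law given by the Baker--Campbell--Hausdorff formula. The terms of this formula of length less than $p$ are Lie polynomials with coefficients in $\Z_{(p)}$. So in nilpotency class less than $p$, every Lie $\Z_{(p)}$--subalgebra is a subgroup (see \cite{La} or \cite[Ch.9--10]{Kh}).

The next lemma is the heart of the construction.

\begin{lem}\label{lem:roots}
Fix integers $t\geq 1$, $1\leq r<p$ and $\nu>r$, and put $s=t(r+1)$. Let $H$ be a free group, let $A=H_\ab$, and let $B$ be a subgroup with $p^tA\subset B\subset A$. Put $\ol H=H/\gamma_\nu H$ and $\wh B=p^{-s}B\subset A_\Q$.

Then there is a subgroup $\wh H$ of the Malcev completion $\ol H_\Q$ which contains $\ol H$ and is functorial in the pair $(H,B)$. Its filtration by the subgroups $F_q\wh H:=\wh H\cap\gamma_q\ol H_\Q$ has quotients
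$$
F_q\wh H/F_{q+1}\wh H=
\begin{cases}
\sL_q(\wh B)& \text{for }1\leq q\leq r,\\
\sL_q(A)_R& \text{for }r<q<\nu,
\end{cases}
$$
as subgroups of $\sL_q(A)_\Q$.
\end{lem}

\emph{Proof:}
Let $\fl_\Q$ be the Malcev Lie algebra of $H/\gamma_{r+1}H$. It is free nilpotent of class $r$ on the logarithms of a basis of $H$. Let $\fl$ be the Lie $\Z_{(p)}$--subalgebra generated by these logarithms. Since $r<p$, it contains the logarithm of every element of $H/\gamma_{r+1}H$. So $\fl$ does not depend on the basis.

Let $\fm\subset\fl$ be the preimage of $B_{(p)}\subset A_{(p)}=\fl/\gamma_2\fl$. Define $\fu\subset\fl_\Q$ to be the Lie $\Z_{(p)}$--subalgebra generated by $p^{-s}\fm$. No choices are involved in this definition.

To determine $\fu$, lift a basis of the free abelian group $B$ to elements $b_\alpha\in\fm$. Let $\fu_0\subset\fu$ be the subalgebra generated by the $p^{-s}b_\alpha$, and put $\sigma=s-t=tr$. For $x\in\fl$ we have $p^tx=b+y$, with $b$ in the span of the $b_\alpha$ and $y\in\gamma_2\fl$. Thus
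$$
p^{-\sigma}x=p^{-s}b+p^{-s}y.
$$
Take a bracket of $q\leq r$ such elements and expand it. The term containing no $y$ lies in $\fu_0$, and all other terms lie in $p^{-sq}\gamma_{q+1}\fl$. Since $sq\leq\sigma(q+1)$ for $q\leq r$, we get
$$
p^{-\sigma q}\gamma_q\fl\ \subset\ \fu_0+p^{-\sigma(q+1)}\gamma_{q+1}\fl.
$$
As $\gamma_{r+1}\fl=0$, downward induction shows that $p^{-\sigma q}\gamma_q\fl\subset\fu_0$ for all $q\geq 1$. The case $q=1$ gives $\fl\subset\fu_0$. The case $q=2$ gives $p^{-s}\gamma_2\fl\subset\fu_0$, because $s\leq 2\sigma$. Hence $p^{-s}\fm\subset\fu_0$, and so $\fu=\fu_0$.

The elements $p^{-s}b_\alpha$ project to a basis of $A_\Q$, so they are free generators of $\fl_\Q$. It follows that $U:=\exp\fu$ is a group containing $H/\gamma_{r+1}H$ whose $q$th graded quotient is $\sL_q(\wh B)_{(p)}$.

Let $\ol H_R\subset\ol H_\Q$ be the subgroup of elements having some $p^a$th power in $\ol H$. Its graded quotients are $\sL_q(A)_R=\sL_q(\wh B)_R$. Define
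$$
\wh H:=\{g\in\ol H_R\mid \text{the image of $g$ in $\exp\fl_\Q$ lies in $U$}\}.
$$
This group is functorial, contains $\ol H$, and has the stated quotients for $q>r$.

For $q\leq r$, the $q$th quotient of $\wh H$ is contained in
$$
\sL_q(\wh B)_R\cap\sL_q(\wh B)_{(p)}=\sL_q(\wh B).
$$
Conversely, let $\lambda\in\sL_q(\wh B)$. The quotient contains $\sL_q(A)$, so it contains $p^a\lambda$ for some $a$. Now choose $g\in\gamma_q\ol H_\Q$ with leading term $\lambda$ and with image in $U$. There is an integer $e$ prime to $p$ with $g^e\in\ol H_R$, and then $g^e\in\wh H$. So the quotient contains $e\lambda$ as well, and hence it contains $\lambda$.
$\hfill\square$

\section{Proof of Theorem~\ref{thm:thickening}}\label{sec:thickening-proof}
Let $K$, $n$ and $p$ be as in the theorem. The proof has five steps.
\begin{enumerate}
\item[(i)] General position gives a manifold $N_0$ which is a thickening of $K$ over $R$.
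\item[(ii)] Adjoining roots to the loop group of $X_0:=\partial N_0$ gives a space $Y$ over $K$ and a morphism $\rho:D(Y)\to E$.
\item[(iii)] The morphism $\rho$ is $(n+2)$--connected.
\item[(iv)] Truncating $Y$ gives a finite Poincar\'e pair $(K,X)$.
\item[(v)] The fundamental class of this pair is represented by a framed manifold, to which surgery applies.
\end{enumerate}

\medskip
Step (i): Put $c=\lfloor n/2\rfloor$, so that $3\leq c\leq n-3$. The homotopy group $\pi_{c-1}$ of the $(c-1)$--skeleton of $K$ is the module of cellular $(c-1)$--cycles of $\wt K$. This module has a finite free resolution. After tensoring with $R$ it becomes projective over $R\pi$, since $\cd_R\pi\leq c$, and therefore stably free. Wedge finitely many $(c-1)$--spheres onto the skeleton to make it free. Choose a basis, multiply it by a power of $p$ to make it integral, and attach $c$--cells along it. This gives a finite complex $K_0$ of dimension at most $c$ with $\pi_1K_0=\pi$ and with $R$--acyclic universal cover.

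Now build a stably framed $n$--dimensional handlebody $N_0\simeq K_0$ with one handle for each cell. The attaching spheres of the $i$--handles can be embedded by general position, since $2i\leq n$. Their normal bundles are stably trivial of rank $n-i\geq i$, hence trivial. They can be framed so that the stable framing extends, since $\pi_{i-1}O(n-i)\to\pi_{i-1}O$ is onto.

All handles have index at most $n-3$. So $X_0=\partial N_0$ is connected with fundamental group $\pi$, and it is a space over $K$. Let $\xi\in H_n(K,X_0)$ be the image of the fundamental class of $N_0$. The map $N_0\to K$ is a chain equivalence over $R\pi$. By Poincar\'e--Lefschetz duality for $N_0$, the morphism
$$
\cap\xi:E\to D(X_0)
$$
becomes an equivalence after tensoring with $R$.

\medskip
Step (ii): Apply Lemma~\ref{lem:sub} to $\cap\xi$, obtaining $G$, $H$, $B\subset A$ and $t$. Put $r=n-1$. Using Curtis' theorem, choose $\nu>n$ so that $\gamma_\nu$ of every connected free simplicial group is $(n+1)$--connected.

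Applying Lemma~\ref{lem:roots} in each degree gives a simplicial group $\wh H\supset\ol H$. Since $A$ and $\wh B\cong B$ are connected, so are all graded quotients of $\wh H$. Hence $\wh H$ is connected.

Conjugation by elements of $G$ preserves the pair $(H,B)$, because $B$ is a $\Z\pi$--submodule. By functoriality, $\ol G:=G/\gamma_\nu H$ acts on $\wh H$, and its subgroup $\ol H$ acts by conjugation. So we may form
$$
\wh G:=(\wh H\rtimes\ol G)\big/\{(g^{-1},g)\mid g\in\ol H\}.
$$
This simplicial group is an extension of $\pi$ by $\wh H$, and it receives a map from $G$.

Factor that map as $G\to G'\to\wh G$, where $G'$ is free and $G'\to\wh G$ is a weak equivalence \cite[Ch.II]{Q1}. Let $H'$ be the identity component of $G'$, and put $A'=H'_\ab$. The weak equivalence $H'\to\wh H$ induces a map of simplicial $\Z\pi$--modules
$$
\varphi:A'\to F_1\wh H/F_2\wh H=\wh B.
$$
Its composite with $A\to A'$ is the inclusion $A\subset\wh B$.

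Put $Y=BG'$, and let $f:X_0\to Y$ be the induced map over $K$. Using (\ref{eq:D}), define $\rho$ to be the composite
$$
D(Y)\simeq A'[2]\xrightarrow{\ \varphi\ }\wh B[2]\xrightarrow[\cong]{\ p^s\ }B[2]\simeq E.
$$
By Lemma~\ref{lem:sub}(b) we have
\begin{equation}\label{eq:degree}
\rho\circ(\cap f_*\xi)=p^s\cdot\mathrm{id}_E.
\end{equation}

\medskip
Step (iii): We must show that $\varphi$ is $n$--connected. It is enough to check this after inverting $p$ and after localizing at $p$.

First invert $p$. The inclusion $\ol H\to\wh H$ becomes an isomorphism on all graded quotients, and hence on homotopy groups. By the choice of $\nu$, the map $H\to H'$ therefore induces isomorphisms on $\pi_i\otimes R$ for $i\leq n+1$. The Whitehead theorem with coefficients in $R$, applied to the simply connected spaces $BH$ and $BH'$, shows that $\pi_iA_R\to\pi_iA'_R$ is an isomorphism for $i\leq n$. The composite $A_R\to A'_R\to\wh B_R$ is an isomorphism, so $\varphi_R$ is $n$--connected.

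Now localize at $p$. The map $H'\to\wh H$ takes $\gamma_qH'$ into $F_q\wh H$, and for $q\leq n-1$ it induces $\sL_q(\varphi)$ on the $q$th quotients. Since $p-1\geq n$, Lemma~\ref{lem:lie}(a) shows that the quotients with $q\geq n$ on both sides are $(n-1)$--connected at $p$. Together with the choice of $\nu$, this shows that $\gamma_nH'$ and $F_n\wh H$ are $(n-1)$--connected at $p$. So is the map between them.

Suppose that $\varphi_{(p)}$ is $i$--connected, where $0\leq i\leq n-2$. This holds for $i=0$, since $\wh B$ is connected. By Lemma~\ref{lem:lie}(b), the maps $\sL_q(\varphi)$ for $2\leq q\leq n-1$ are $(i+1)$--connected at $p$. Hence $\gamma_2H'\to F_2\wh H$ is $(i+1)$--connected at $p$. Compare the two fibration sequences
$$
\gamma_2H'\to H'\to A'\qquad\text{and}\qquad F_2\wh H\to\wh H\to\wh B.
$$
The map of middle terms is a weak equivalence, so $\varphi_{(p)}$ is $(i+2)$--connected. By induction $\varphi_{(p)}$ is $n$--connected. Thus $\rho$ is $(n+2)$--connected.

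\medskip
Step (iv): Let $C$ be the homotopy fiber of the composite $C_*(\wt K)\to D(Y)\to E$. It is represented by a finite free complex in degrees $0$ through $n-1$. By Step (iii), the natural morphism $C_*(\wt Y)\to C$ is $(n+1)$--connected. Hence $H_n(\wt Y)=0$, and $H^n(Y;-)$ vanishes for all local coefficients.

Let $Y_0$ be the $(n-2)$--skeleton of $Y$, and let $\mathcal B\subset C_{n-1}(\wt Y)$ be the module of boundaries. The cocycle $d:C_n(\wt Y)\to\mathcal B$ is a coboundary, so $\mathcal B$ is a direct summand. Therefore
$$
\pi_{n-1}(Y,Y_0)=H_{n-1}(\wt Y,\wt Y_0)=C_{n-1}(\wt Y)/\mathcal B
$$
is projective. Wedging an $(n-1)$--disk onto $Y$ adds a free summand to this module. By the Eilenberg swindle we may thus assume that it is free.

Attach $(n-1)$--cells to $Y_0$ along a basis. This gives a complex $X$ of dimension at most $n-1$ and a map $g:X\to Y$. Since $H_n(\wt Y,\wt Y_0)=H_n(\wt Y)=0$, the exact sequence of the triple shows that $g$ is $n$--connected. So $C_*(\wt X)\to C$ is an isomorphism on homology in degrees $\leq n-1$. Both sides vanish in higher degrees, so it is an equivalence. Equivalently, $\rho\circ g_*:D(X)\to E$ is an equivalence.

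A connected complex is homotopy equivalent to a finite one if its fundamental group is finitely presented and the chains of its universal cover are equivalent to a finite free complex \cite{W1}. So we may take $X$ to be finite. By Lemma~\ref{lem:cap} there is a class $\eta\in H_n(K,X)$ with $\rho\circ g_*\circ(\cap\eta)=\mathrm{id}_E$, and $(K,X)$ is a Poincar\'e pair with fundamental class $\eta$.

Since $g$ is $n$--connected, it induces isomorphisms
$$
H_n(K,X)\cong H_n(K,Y)\qquad\text{and}\qquad \Omega^{\mathrm{fr}}_n(K,X)\cong\Omega^{\mathrm{fr}}_n(K,Y).
$$
By (\ref{eq:degree}) and Lemma~\ref{lem:cap}, the first one takes $p^s\eta$ to $f_*\xi$.

\medskip
Step (v): The class $f_*\xi$ is represented by the framed manifold $N_0$. So $p^s\eta$ lies in the image of $\Omega^{\mathrm{fr}}_n(K,X)\to H_n(K,X)$.

The stable stems in degrees $1,\dots,n-1$ are finite. They have order prime to $p$, because $n-1<2p-3$. By the Atiyah--Hirzebruch spectral sequence, the image also contains $e\eta$ for some $e$ prime to $p$. Hence it contains $\eta$. In other words, there is a degree one normal map from a smooth manifold with boundary to $(K,X)$, with respect to the trivial bundle over $K$.

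Wall's $\pi$--$\pi$ theorem \cite[Thm.3.3 and Ch.17D]{W2} applies to finite Poincar\'e pairs of dimension $n\geq 6$ in which both spaces are connected and the inclusion is a $\pi_1$--isomorphism. It says that every degree one normal map to such a pair is normally bordant to a homotopy equivalence of pairs. We obtain $(N,\partial N)\simeq(K,X)$ with $N$ stably parallelizable.
$\hfill\square$

\section{Groups with growth in the top degree}\label{sec:groups}
The groups in this section are of a known kind. Bestvina and Mess \cite{BM}, Bestvina \cite{Be} and Dranishnikov \cite{Dr} used torsion in the nerve to make the cohomological dimension of a Coxeter group depend on the coefficients. The homology growth of graph products of large finite groups was estimated in \cite{AOS2}. We give short proofs of the two properties we need.

Let $L$ be a finite flag complex of dimension $d$ with vertex set $V$, and let $m\geq 2$. The \emph{graph product} $G_L$ is the free product of groups $G_v\cong\Z/m$, for $v\in V$, modulo the relations that $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. It is residually finite \cite{HW}.

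Let $L'$ be the barycentric subdivision of $L$, let $Q$ be the cone on $L'$, and let $Q_v\subset L'$ be the closed star of $v$. Form
$$
\Sigma_L:=(G_L\times Q)/\!\sim,
$$
where $(g,x)\sim(g',x)$ if $g^{-1}g'$ lies in the subgroup generated by the $G_v$ with $x\in Q_v$. This is a right-angled building, and it is contractible \cite{D2}. The translates of $Q$ are called \emph{chambers}. The kernel $\pi_L$ of $G_L\to\prod_vG_v$ acts freely on $\Sigma_L$. So $K_L:=\Sigma_L/\pi_L$ is a finite aspherical complex of dimension $d+1$.

\begin{lem}\label{lem:growth}
Suppose that $d\geq 1$, that $H_d(L;\F_p)\neq 0$, and that $m\geq 2|V|$. Then every finite index subgroup $\pi'\subset\pi_L$ satisfies $b_{d+1}(\pi';\F_p)\geq[\pi_L:\pi']$.
\end{lem}

\emph{Proof:}
The complex $\Sigma_L/\pi'$ has $\kappa=[G_L:\pi']$ chambers. Fix a nonzero $d$--cycle $z$ on $L'$. Given an $\F_p$--valued function on the chambers, use it as coefficients to form a linear combination of the cones on $z$ in these chambers.

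Each $d$--simplex of $L'$ lies in exactly one $Q_v$, and each copy of $Q_v$ is shared by $m$ chambers. So the resulting chain is a cycle if the function sums to zero over every such family of $m$ chambers. This amounts to $|V|\kappa/m\leq\kappa/2$ linear conditions. Distinct functions give distinct chains, and there are no $(d+2)$--cells. Hence $b_{d+1}(\pi';\F_p)\geq\kappa/2\geq[\pi_L:\pi']$.
$\hfill\square$

\begin{prop}\label{prop:groups}
For all $a\geq 1$ and $b\geq 0$ there is a finite aspherical complex $K$ of dimension $j=3a+b$ whose fundamental group $\pi$ has the following properties:
\begin{enumerate}
\item[(a)] $\pi$ is residually finite.
\item[(b)] $\cd_R\pi\leq 2a+b$.
\item[(c)] $b_j(\pi';\F_p)\geq[\pi:\pi']$ for every finite index subgroup $\pi'\subset\pi$.
\end{enumerate}
\end{prop}

\emph{Proof:}
Let $L_0$ be a flag triangulation of the Moore space $S^1\cup_pD^2$. Let $L$ be the join of $a$ copies of $L_0$ and $b$ copies of $S^0$. Then $L$ has dimension $j-1$ and $H_{j-1}(L;\F_p)\neq 0$. Take $m=2|V|$ and $K=K_L$. Then (a) holds, and (c) is Lemma~\ref{lem:growth}.

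We have $\pi=(\pi_{L_0})^a\times(\pi_{S^0})^b$, and $\pi_{S^0}$ is free. The contractible complex $\Sigma_{L_0}$ is obtained from a $2$--complex, the union of the translates of $L_0'$, by coning off each translate. Since $L_0$ is $R$--acyclic, this $2$--complex is $R$--acyclic. The group $\pi_{L_0}$ acts freely on it, so $\cd_R\pi_{L_0}\leq 2$. This gives (b).
$\hfill\square$

\section{Passing to a closed manifold}\label{sec:reflection}
We need a version of the reflection trick which does not disturb homology growth above the middle dimension. Removing reflections one at a time and applying Mayer--Vietoris is the method of Davis and Okun \cite{DO}, also used in \cite{AOS1}. Edge subdivisions were studied in connection with the Singer conjecture in \cite{AOS3}.

\begin{prop}\label{prop:closed}
Let $N$ be a compact connected orientable smooth aspherical $n$--manifold with nonempty boundary, and suppose that $\pi=\pi_1N$ is residually finite. Then there is a closed orientable aspherical $n$--manifold $M$ with residually finite fundamental group such that the following hold for every field $\F$ and every residual tower.
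\begin{enumerate}
\item[(a)] If $q\geq\lceil n/2\rceil$ and $b_q(\pi';\F)\geq[\pi:\pi']$ for all finite index $\pi'\subset\pi$, then $\liminf b_q(M_i;\F)/d_i>0$.
\item[(b)] If $q>\lceil n/2\rceil$ and $b_q(\pi';\F)=0$ for all finite index $\pi'\subset\pi$, then $b_q(M_i;\F)/d_i\to 0$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{The triangulation}
Start with the barycentric subdivision of a smooth triangulation of $\partial N$. Call its vertices \emph{old}, and color them $0,\dots,n-1$ by the dimensions of the corresponding simplices. Now subdivide, one after another, all edges whose pair of colors is one of $\{0,1\},\{2,3\},\{4,5\},\dots$. Call the midpoints \emph{new}. Edge subdivision preserves the flag property, so the result is a flag triangulation $T$ of $\partial N$. It has two further properties.
\begin{enumerate}
\item[(T1)] In any full subcomplex of $T$ containing all old vertices, the link of a new vertex is a suspension.
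\item[(T2)] A simplex of $T$ spanned by old vertices has at most $\lceil n/2\rceil$ vertices.
\end{enumerate}
For (T1), note that when an edge $uv$ is subdivided, the midpoint has link $\{u,v\}*\operatorname{Lk}(uv)$. The second factor has no vertex with the color of $u$ or $v$, so later subdivisions only affect that factor. For (T2), such a simplex uses at most one color from each pair.

\subsection{The manifold}
Let $S$ be the vertex set of $T$, and let $\wt T$ be the preimage of $T$ in $\wt N$. For a flag complex $\Lambda$, let $W_\Lambda$ be the right-angled Coxeter group. Davis' reflection trick (\cite{D1}, \cite[Sec.11.1]{D3}) gives a proper cocompact action of
$$
\Gamma:=W_{\wt T}\rtimes\pi
$$
on a contractible $n$--manifold tiled by copies of $\wt N$. The kernel of the natural map $\Gamma\to(\Z/2)^S$ acts freely and preserves orientation. Let $M$ be the quotient by this kernel.

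We check that $\Gamma$ is residually finite. Since $\pi$ is, it suffices to consider $1\neq w\in W_{\wt T}$. This element involves a finite set $S_w$ of vertices. Choose a finite index normal subgroup $\pi'\subset\pi$ such that the covering $\wt T\to\wt T/\pi'$ is injective on $S_w$ together with its neighbors. The full subcomplex on $S_w$ then maps isomorphically onto a full subcomplex. So $w$ survives in $W_{\wt T/\pi'}\rtimes(\pi/\pi')$. This group is virtually a finitely generated Coxeter group, and hence it is residually finite.

\subsection{Removing reflections}
Fix a residual tower, and put $\Omega_i=\Gamma/\pi_1M_i$. For a subgroup $\Delta\subset\Gamma$, consider the sequence
$$
\beta_q(\Delta):=\dim_\F H_q(\Delta;\F[\Omega_i])\big/|\Omega_i|
$$
indexed by $i$. By Shapiro's lemma, the numerator is the sum over the $\Delta$--orbits in $\Omega_i$ of the $q$th Betti number of a stabilizer. These stabilizers are torsion-free. For $\Delta=\Gamma$ we get
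$$
\beta_q(\Gamma)=2^{-|S|}\,b_q(M_i;\F)/d_i.
$$

\begin{lem}\label{lem:dihedral}
Suppose that $\Delta\cong D_\infty\times W$, with $W$ a finitely generated right-angled Coxeter group. Then $\beta_q(\Delta)\to 0$ for all $q$.
\end{lem}

\emph{Proof:}
The chain $(\pi_1M_i)$ has only finitely many conjugates in $\Gamma$, and each has trivial intersection. So the size of the smallest $D_\infty$--orbit in $\Omega_i$ tends to infinity. Each stabilizer in $D_\infty$ is infinite cyclic. Thus the total dimension of $H_*(D_\infty;\F[\Omega_i])$ is twice the number of orbits, which is $o(|\Omega_i|)$. Since $W$ is of type $FP_\infty$, the lemma follows from the Lyndon--Hochschild--Serre spectral sequence.
$\hfill\square$

\medskip
For $S'\subset S$, let $\Gamma_{S'}$ be the subgroup generated by $\pi$ and the reflections in the vertices lying over $S'$. Thus $\Gamma_S=\Gamma$ and $\Gamma_\emptyset=\pi$. Let $v\in S'$, and let $\Lambda$ be its link in the full subcomplex spanned by $S'$. The group $\pi$ permutes the lifts of $v$ freely and transitively, and no two of them are adjacent. Comparing presentations gives
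$$
\Gamma_{S'}=\Gamma_{S'-v}*_{W_\Lambda}(W_\Lambda\times\Z/2).
$$
The Mayer--Vietoris sequence yields
\begin{align}
\beta_q(\Gamma_{S'-v})&\leq\beta_q(\Gamma_{S'})+\beta_q(W_\Lambda),\label{eq:lower}\\
\beta_q(\Gamma_{S'})&\leq\beta_q(\Gamma_{S'-v})+\beta_q(W_\Lambda\times\Z/2)+\beta_{q-1}(W_\Lambda).\label{eq:upper}
\end{align}

Remove the vertices of $S$ one at a time, starting with all the new ones. At a new vertex, (T1) shows that $W_\Lambda$ and $W_\Lambda\times\Z/2$ have a direct factor $D_\infty$. By Lemma~\ref{lem:dihedral}, their terms tend to zero in every degree.

At an old vertex, (T2) shows that the Davis complex of $W_\Lambda$ has dimension at most $\lceil n/2\rceil-1$. Both $W_\Lambda$ and $W_\Lambda\times\Z/2$ act properly on this contractible complex, so their torsion-free subgroups act freely. Hence their terms vanish in degrees $\geq\lceil n/2\rceil$.

Adding up (\ref{eq:lower}) gives $\beta_q(\Gamma)\geq\beta_q(\pi)-o(1)$ for $q\geq\lceil n/2\rceil$. Adding up (\ref{eq:upper}) gives $\beta_q(\Gamma)\leq\beta_q(\pi)+o(1)$ for $q>\lceil n/2\rceil$. In case (a) we have $\beta_q(\pi)\geq 1$, and in case (b) we have $\beta_q(\pi)=0$. This proves Proposition~\ref{prop:closed}.
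$\hfill\square$

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:torsion}}\label{sec:main-proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put
$$
j=n-k,\qquad a=\lceil n/2\rceil-k,\qquad b=j-3a.
$$
Then $a\geq 1$, since $k<n/2$. Also $b=n+2k-3\lceil n/2\rceil\geq 0$, by the hypothesis on $4k$. Let $K$ and $\pi$ be given by Proposition~\ref{prop:groups}. Then
$$
\dim K=j\leq n-3\qquad\text{and}\qquad\cd_R\pi\leq 2a+b=\lfloor n/2\rfloor.
$$
By Theorem~\ref{thm:thickening}, $K$ is homotopy equivalent to a compact orientable $n$--manifold $N$. Let $M$ be the closed manifold of Proposition~\ref{prop:closed}. Since $j\geq\lceil n/2\rceil$, part (a) of that proposition gives $\liminf b_j(M_i;\F_p)/d_i>0$. By Poincar\'e duality, $b_k(M_i;\F_p)=b_j(M_i;\F_p)$.
$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:torsion}}
We use the same manifold $M$. Now $j>\lceil n/2\rceil$. A field $\F$ of characteristic different from $p$ is an $R$--algebra, and $j>\cd_R\pi$. So $b_j(\pi';\F)=0$ for all subgroups $\pi'\subset\pi$. By Proposition~\ref{prop:closed}(b) and duality,
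$$
b_k(M_i;\F)/d_i\to 0.
$$
Since $\dim K=j$, the same argument applies to $\F_p$ in degree $j+1$. It gives $b_{k-1}(M_i;\F_p)/d_i\to 0$.

Let $\tau_q(M_i)$ be the dimension of $\Tors H_q(M_i;\Z)\otimes\F_p$. By the universal coefficient theorem,
\begin{align*}
\tau_k(M_i)&=b_k(M_i;\F_p)-b_k(M_i;\Q)-\tau_{k-1}(M_i)\\
&\geq b_k(M_i;\F_p)-b_k(M_i;\Q)-b_{k-1}(M_i;\F_p).
\end{align*}
Hence $\liminf\tau_k(M_i)/d_i>0$. The theorem follows, since $|\Tors H_k(M_i;\Z)|\geq p^{\tau_k(M_i)}$.
$\hfill\square$

\subsection{Example}
Take $n=8$, $k=3$ and any prime $p\geq 11$. Then $a=1$ and $b=2$, so $\pi$ is the product of $\pi_{L_0}$ with two free groups. It has cohomological dimension $5$ over $\F_p$ and at most $4$ over $\Z[1/p]$. Along every residual tower, the resulting closed aspherical $8$--manifold has linear mod $p$ homology growth in degrees $3$ and $5$, and exponential torsion growth in $H_3$. Over any field of characteristic different from $p$, Proposition~\ref{prop:closed}(b) and duality show that its homology growth vanishes in all degrees other than $4$.

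\begin{thebibliography}{AOS3}

\bibitem[AOS1]{AOS1} {\bf G Avramidi}, {\bf B Okun}, {\bf K Schreve}, {\it Mod $p$ and torsion homology growth in nonpositive curvature}, Invent. Math. 226 (2021) 711--723.

\bibitem[AOS2]{AOS2} {\bf G Avramidi}, {\bf B Okun}, {\bf K Schreve}, {\it Homology growth, hyperbolization, and fibering}, Geom. Funct. Anal. 34 (2024) 303--376.

\bibitem[AOS3]{AOS3} {\bf G Avramidi}, {\bf B Okun}, {\bf K Schreve}, {\it Edge subdivisions, the $L^2$--homology of right-angled Coxeter groups, and the Singer conjecture}, preprint (2024).

\bibitem[Be]{Be} {\bf M Bestvina}, {\it The virtual cohomological dimension of Coxeter groups}, Geometric group theory Vol. 1, London Math. Soc. Lecture Note Ser. 181 (1993) 19--23.

\bibitem[BM]{BM} {\bf M Bestvina}, {\bf G Mess}, {\it The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991) 469--481.

\bibitem[Cu]{Cu} {\bf E Curtis}, {\it Some relations between homotopy and homology}, Annals of Math. 82 (1965) 386--413.

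\bibitem[D1]{D1} {\bf M Davis}, {\it Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Annals of Math. 117 (1983) 293--324.

\bibitem[D2]{D2} {\bf M Davis}, {\it Buildings are CAT(0)}, Geometry and cohomology in group theory, London Math. Soc. Lecture Note Ser. 252 (1998) 108--123.

\bibitem[D3]{D3} {\bf M Davis}, {\it The geometry and topology of Coxeter groups}, Princeton Univ. Press (2008).

\bibitem[DO]{DO} {\bf M Davis}, {\bf B Okun}, {\it Vanishing theorems and conjectures for the $\ell^2$--homology of right-angled Coxeter groups}, Geom. Topol. 5 (2001) 7--74.

\bibitem[Dr]{Dr} {\bf A Dranishnikov}, {\it On the virtual cohomological dimensions of Coxeter groups}, Proc. Amer. Math. Soc. 125 (1997) 1885--1891.

\bibitem[Dw]{Dw} {\bf W Dwyer}, {\it Tame homotopy theory}, Topology 18 (1979) 321--338.

\bibitem[HW]{HW} {\bf T Hsu}, {\bf D Wise}, {\it On linear and residual properties of graph products}, Michigan Math. J. 46 (1999) 251--259.

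\bibitem[Ka]{Ka} {\bf D Kan}, {\it A combinatorial definition of homotopy groups}, Annals of Math. 67 (1958) 282--312.

\bibitem[Kh]{Kh} {\bf E Khukhro}, {\it $p$--Automorphisms of finite $p$--groups}, London Math. Soc. Lecture Note Ser. 246 (1998).

\bibitem[Kl]{Kl} {\bf J Klein}, {\it Embedding, compression and fiberwise homotopy theory}, Algebr. Geom. Topol. 2 (2002) 311--336.

\bibitem[La]{La} {\bf M Lazard}, {\it Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954) 101--190.

\bibitem[L1]{L1} {\bf W L\"uck}, {\it Approximating $L^2$--invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994) 455--481.

\bibitem[L2]{L2} {\bf W L\"uck}, {\it Approximating $L^2$--invariants and homology growth}, Geom. Funct. Anal. 23 (2013) 622--663.

\bibitem[MKS]{MKS} {\bf W Magnus}, {\bf A Karrass}, {\bf D Solitar}, {\it Combinatorial group theory}, Dover (1976).

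\bibitem[Q1]{Q1} {\bf D Quillen}, {\it Homotopical algebra}, Lecture Notes in Math. 43, Springer (1967).

\bibitem[Q2]{Q2} {\bf D Quillen}, {\it Rational homotopy theory}, Annals of Math. 90 (1969) 205--295.

\bibitem[W1]{W1} {\bf C T C Wall}, {\it Finiteness conditions for CW complexes II}, Proc. Roy. Soc. Ser. A 295 (1966) 129--139.

\bibitem[W2]{W2} {\bf C T C Wall}, {\it Surgery on compact manifolds}, second edition, Math. Surveys and Monographs 69, Amer. Math. Soc. (1999).

\end{thebibliography}
\end{document}
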